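\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EF}{E\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1:}\ }
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\title{A Short Computation of Topological Hermitian Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Kriz on the
$RO(\Z/2\times\Z/2)$-graded coefficients of topological Hermitian
cobordism, including the Borel cohomology spectral sequence for the Real
cobordism of stunted projective spaces. At each stage of this spectral
sequence, algebra allows only two differentials. All the choices are then
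decided at once by the mod $2$ cohomology ring of a finite projective space.
\end{abstract}

\maketitle

\section{Introduction}

Real cobordism $M\R$, which is complex cobordism with its action by
conjugation, goes back to Landweber \cite{land}. Its $RO(\Z/2)$-graded
coefficients were determined by Hu and Kriz \cite{hk}. Adding conjugation
to $\Z/2$-equivariant complex cobordism produces a
$\Z/2\times\Z/2$-spectrum $M\R_{\Z/2}$, which the same authors studied in
\cite{thc} under the name of topological Hermitian cobordism. Their main
result \cite[Theorem 5]{thc} expresses an associated graded object of its
coefficients as a pullback. The difficult corner of the pullback is the
Real cobordism of a stunted projective space $\R P^\infty_m$, which they
obtain by finding every differential in its Borel cohomology spectral
sequence \cite[Theorems 11, 12]{thc}. That calculation uses nested
inductions over alternating binary expansions, compares different stunted
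projective spaces, and separates odd from even $m$.

\vspace{3mm}
The closest later work is that of Balderrama \cite{bald}, who computes the
corresponding spectral sequence for all even-periodic Real Landweber exact
theories, as well as some hidden extensions. He assembles the cohomology of
the spectra $\R P^\infty_m$, $m\in\Z$, into one ring, and produces a
permanent cycle by means of power operations. The Leibniz rule then gives
the differentials, whose cycles and boundaries he describes by infinite
families of generators of subrings and ideals.

\vspace{3mm}
We show here that no individual differential has to be found, beyond those
for a point, which both earlier proofs also take from \cite{hk}. Fix $m$.
Up to periodicity, each page is a module with one generator, a power $u^p$
of the Euler class, and one relation. The equation $d\circ d=0$ leaves two
possibilities for the next differential: one preserves $p$, and the other
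reflects it. The reflections can be recovered from the final value of $p$,
and that value is $m$, because $w_1^{m-1}\neq0$ on $\R P^{m-1}$. This
argument needs no power operations and no products or comparisons among the
$\R P^\infty_m$ with $m>0$. It gives the differentials by a single closed
formula, and shows that the filtrations in the main theorem are finite in
each dimension.

\vspace{3mm}
Several ingredients are borrowed. The reduction to stunted projective
spaces is that of \cite{thc}, which follows tom Dieck \cite{td},
Greenlees and May \cite{gm}, and Kriz \cite{kriz}. The truncated
$2$-series $\phi_n$ below occur in both \cite{thc} and \cite{bald}.
Restriction to $\R P^\infty$ and the equation $d\circ d=0$ are used in
\cite[Lemma 9]{thc} to remove error terms from differentials detected on
the bottom cells. What we add is the dichotomy, and its resolution backwards
from the last page. No result of \cite{thc} or \cite{bald} is assumed.

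\vspace{3mm}
In Section \ref{state} we state the theorems on $M\R_{\Z/2}$ and reduce
them to the calculation, which occupies Section \ref{scalc}. The Appendix
translates our formula into the terminology of \cite{thc}.

\section{The Tate diagram and the coefficients of $M\R_{\Z/2}$}
\label{state}

\head{Notation}
Let $G=\Z/2\times\Z/2=\{1,h,g_\alpha,g_\gamma\}$ and $H=\{1,h\}$. Let
$\alpha$, $\gamma$ and $\beta=\gamma\alpha$ be the one-dimensional real
representations whose kernels are generated by $g_\gamma$, $g_\alpha$ and
$h$, respectively. Put
$$\rho=1+\beta,\qquad \omega=\alpha+\gamma.$$
We regard $M\R$ as a $G/H$-spectrum. In equivariant theories, a star ranges
over the dimensions $k+\ell\beta$, and we call $k-\ell$ the {\em weight} of
such a dimension. Dimensions are homological, and power series are
homogeneous. The inclusion $a:S^0\to S^\beta$ has dimension $-\beta$ and
weight $1$.

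\vspace{3mm}
We use the basic theory of Real orientations \cite{araki},
\cite[\S2]{hk}. Real bundles of rank $n$ have Thom classes in dimension
$-n\rho$. If $x$ is the Euler class of the tautological Real line bundle
$\eta$ on $\C P^\infty$, then $M\R^*\C P^\infty=M\R^*[[x]]$, and likewise
for any Real-oriented theory. The resulting formal group law $F$ is
classified by a map $MU_*\to\bigoplus_iM\R_{i\rho}$ which splits the
forgetful map. With conjugation acting on $BU$, we have
$M\R_*BU=M\R_*[c_1,c_2,\dots]$, where $c_k$ comes from the class dual to
$x^k$. Moreover, $M\R$ is complete, i.e.
$M\R\simeq F(E\Z/2_+,M\R)$ \cite[Theorem 4.1]{hk}.

\vspace{3mm}
Let $\lambda$ be the tautological line bundle on $\R P^\infty$, and let
$P_m=\R P^\infty_m$ be the Thom space of $m\lambda$, $m\geq0$, with trivial
action. Put
$$A_m=\widetilde{M\R}^*(P_m).$$
Let $u\in A_0=M\R^*\R P^\infty$ be the Euler class of $\lambda\otimes\C$,
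and write $f=[2]_F(u)$. The zero section induces an $A_0$-linear map
$A_m\to A_0$. Restricting the Thom class of $m\lambda\otimes\C$ to the
subbundle $m\lambda$, we see that
\begin{equation}\label{elift}
u^m\in\operatorname{Im}(A_m\to A_0).
\end{equation}
The following will come out of Section \ref{scalc}.

\begin{proposition}\label{pfin}
{\rm(i)} $A_0=M\R^*[[u]]/(f)$.

{\rm(ii)} In weight $c$, we have $a^sA_m=0$ whenever $s>\max(|c|,2m)$.
\end{proposition}

A Real $G$-bundle is a complex bundle with an action of $G$ in which $h$ is
linear and $g_\alpha,g_\gamma$ are antilinear. The Real lines over a point
are $\rho$ and $\omega$. Put $U=\rho^\infty\oplus\omega^\infty$. For a Real
subspace $V\subset U$ of complex dimension $n$, let $M(V)$ be the Thom
space of the tautological bundle on the Grassmannian of complex $n$-planes
in $U\oplus V$. These spaces define $M=M\R_{\Z/2}$, a commutative ring
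spectrum under Whitney sum. Classifying maps provide Real $G$-bundles with
Thom and Euler classes in $M$.

The fiber inclusions $S^\omega\to M(\rho)$ and $S^\rho\to M(\omega)$
represent mutually inverse classes, since any two Real isometric embeddings
of $\rho\oplus\omega$ in $U$ are homotopic. So the coefficients of $M$ are
$(\omega-\rho)$-periodic. They are also symmetric in $\alpha$ and $\gamma$,
since exchanging $g_\alpha$ with $g_\gamma$ preserves both Real lines up to
isomorphism. It is therefore enough to compute
$$M_{*+m\alpha},\qquad m\geq0.$$
(The statement in \cite{thc} uses negative multiples of $\alpha$. This is
only a reindexing, as
$M_{*-m\alpha}\cong M_{*-m\gamma}\cong M_{*-m\rho+m\alpha}$.)

\vspace{3mm}
Let $\EF=S(\infty\omega)$ and $X=\Sigma^{-m\alpha}M$. The cofibration
$\EF_+\to S^0\to S^{\infty\omega}$ gives the usual homotopy pullback
\cite{gm}
\begin{equation}\label{etate}
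\begin{CD}
X @>>> S^{\infty\omega}\wedge X\\
@VVV @VVV\\
F(\EF_+,X) @>>> S^{\infty\omega}\wedge F(\EF_+,X).
\end{CD}
\end{equation}
Its right column does not depend on $m$, because $S^0\to S^{m\alpha}$
becomes an equivalence upon smashing with $S^{\infty\omega}$.

Consider first the bottom row. The inclusion $\rho^\infty\subset U$ gives a
ring map $M\R\to M^H$, and hence a natural map
$\widetilde{M\R}^*(Y/H)\to\widetilde M^*(Y)$. This is an isomorphism for
$Y=G/K_+$ with $K\cap H=1$, since $\rho\cong\omega$ over such a subgroup
$K$. By induction on cells, it is an isomorphism for
$Y=\EF_+\wedge S^{m\alpha}$. The inclusion
$$P_m=(S(\infty\alpha)_+\wedge S^{m\alpha})/H\subset Y/H$$
is a non-equivariant equivalence, so by completeness of $M\R$ the lower
left corner has coefficients $A_m$. For $m=0$, this identification takes
the Euler class of $\omega$ to $u$, and we call that class $u$ as well. It
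is a unit multiple of $S^0\to S^\omega$, so smashing with
$S^{\infty\omega}$ inverts $u$. The bottom row thus induces the composite
$A_m\to A_0\to u^{-1}A_0$.

The upper right corner is computed by taking $H$-fixed points of the spaces
$M(V)$ \cite[II.9]{lms}. An $h$-invariant plane is the sum of two
eigenspaces, and its fixed vectors form the $+1$-eigenspace. Passing to the
limit over $V$, we get
$$(S^{\infty\omega}\wedge M)^H\simeq
\bigvee_{n\in\Z}\Sigma^{n\rho}M\R\wedge BU_+,$$
where $BU$ records the $-1$-eigenspace. Its coefficient ring is
$\Phi=M\R_*[u^{\pm1}][c_1,c_2,\dots]$. As in the complex case
\cite{kriz,str}, expand the Euler class of $\alpha\otimes\eta$ in
$M^*\C P^\infty=M^*[[x]]$ as $\sum_kb_kx^k$. On $H$-fixed points, this class
is the standard map $\C P^\infty\to BU$ into the summand $n=-1$, so $b_k$
maps to $uc_k\in\Phi$. In the lower left corner, it becomes the Euler class
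$x+_Fu$ of $\lambda\otimes\eta$. Thus
$$\Phi=M\R_*[u^{\pm1}][b_1,b_2,\dots],$$
and the three corners of \eqref{etate} give the diagram
\begin{equation}\label{ecorners}
\begin{CD}
@. M\R_*[u^{\pm1}][b_1,b_2,\dots]\\
@. @VVV\\
\widetilde{M\R}^*(\R P^\infty_m) @>>> (M\R^*[[u]]/[2]_F(u))[u^{-1}],
\end{CD}
\end{equation}
in which $b_k$ goes to the coefficient of $x^k$ in $x+_Fu$. We can now
state Theorems 3 and 5 of \cite{thc}.

\begin{theorem}\label{tring}
The ring $\bigoplus_{k,\ell}(M\R_{\Z/2})_{k+\ell\beta}$ is the pullback of
\eqref{ecorners} for $m=0$.
\end{theorem}

\begin{theorem}\label{tmain}
Let $m\geq0$, and filter the three terms of \eqref{ecorners} by the powers
of $(a)$. Then $(M\R_{\Z/2})_{*+m\alpha}$ has a complete filtration whose
associated graded object is the pullback of the associated graded diagram.
The lower left term and the horizontal arrow of that diagram are given by
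Theorem \ref{tcalc} below. All four filtrations are finite in each
dimension.
\end{theorem}

\begin{proof}[\textup{\textbf{Proof of Theorems \ref{tring} and \ref{tmain}}}]
A Laurent series over $M\R_*$ is the sum of a Laurent polynomial and $u^m$
times a power series. The first summand comes from $\Phi$, and the second
from $A_m$ by \eqref{elift}. Hence the Mayer--Vietoris sequence of
\eqref{etate} is short exact:
$$0\to M_{*+m\alpha}\to\Phi\oplus A_m\to u^{-1}A_0\to0.$$
For $m=0$, \eqref{etate} consists of ring maps, and Theorem \ref{tring}
follows.

In general, let $F^s$ be the intersection of $M_{*+m\alpha}$ with
$a^s\Phi\oplus a^sA_m$. The surjection above commutes with $a$, so
$$0\to F^s\to a^s\Phi\oplus a^sA_m\to a^su^{-1}A_0\to0$$
is exact. Its quotient by the same sequence for $s+1$ is then exact, which
is the assertion about the graded pullback. Finally, $M\R_*$ is a retract
of $A_0$, and $u$ and the $b_k$ have weight $0$. So by Proposition
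\ref{pfin}(ii), the whole sequence vanishes in weight $c$ for
$s>\max(|c|,2m)$.
\end{proof}

\section{The spectral sequence of a stunted projective space}
\label{scalc}

Write $L=MU_*$ and $R=L[[u]]$. Let $v_n$ be the coefficient of $u^{2^n}$ in
$f$, so that $v_0=2$, and put
$$I_n=(v_0,\dots,v_{n-1}),\qquad S_n=(L/I_n)[[u]].$$
Recall that $L/I_n$ is a domain in which $v_n\neq0$, and that over this
domain $f$ is a power series in $u^{2^n}$ \cite[Appendix A2]{rav}. Define
$\phi_n\in R$ by discarding the terms of $f$ below $u^{2^n}$ and dividing
by $u^{2^n}$. Then in $S_n$,
\begin{equation}\label{ephi}
f=u^{2^n}\phi_n,\qquad \phi_n\equiv v_n \pmod{u^{2^n}}.
\end{equation}
The elements $u$ and $v_n$ are prime in $S_n$. Neither divides $\phi_n$,
since $v_n\neq0$ in $S_n$ and $f\neq0$ in $S_{n+1}$.

\vspace{3mm}
We handle the Borel cohomology spectral sequence in its Bockstein form. Let
$Y$ be $S^0$ or $P_m$, and let $A=\widetilde{M\R}^*Y$. The cofibration
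$\Z/2_+\to S^0\to S^\beta$ gives an exact couple
$$A\xrightarrow{\ a\ }A\longrightarrow E^1\longrightarrow A,\qquad
E^1=\widetilde{MU}^*(Y)[\tau^{\pm1}].$$
Here $\widetilde{MU}^{-2i}(Y)$ is placed in dimension $i\rho$, and $\tau$
has dimension $1-\beta$ and weight $2$. Write $E^{r+1}=Z^r/B^r$ with
$B^r\subset Z^r\subset E^1$, so that $B^r$ is the image of $\ker(a^r)$.
The Borel cohomology spectral sequence has $(Z^r/B^{\min(r,s)})a^s$ in
filtration $s$ of page $r+1$, with differentials $a^rd^r$. The two forms
therefore carry the same information. We need three standard properties.

\begin{enumerate}
\item[(a)] The differential $d^r$ lowers weight by $r+1$. We have
$d^1(z\tau^j)=(z-(-1)^j\bar z)\tau^{j-1}$, where $z\mapsto\bar z$ is the
action of $\Z/2$ in weight $0$. From $E^2$ on, the spectral sequence is a
module over that of $S^0$, with the Leibniz rule.
\item[(b)] For $Y=S^0$, we have
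$E^{2^n}=E^{2^{n+1}-1}=(L/I_n)[\tau^{\pm2^n}]$ and
$d^{2^{n+1}-1}\tau^{2^n}=v_n$ \cite[\S\S3--4]{hk}.
\item[(c)] Completeness of $M\R$ gives conditional convergence. Hence, if
the $Z^r$ stabilize in each dimension, the $a$-adic filtration of $A$ is
complete and Hausdorff, and $a^sA/a^{s+1}A\cong Z^\infty/B^s$
\cite[Theorem 7.1]{board}.
\end{enumerate}

Now take $Y=P_m$. All differentials are $R$-linear, since $R$ acts through
$A_0$. With $p_0=\lceil m/2\rceil$, we have
\begin{equation}\label{eone}
\widetilde{MU}^*(P_m)=u^{p_0}R/u^{m-p_0}fR,
\end{equation}
and restriction to $MU^*\R P^\infty=R/(f)$ takes each series to its own
residue class. For even $m$, this is the Thom isomorphism. For odd $m$, the
Atiyah--Hirzebruch spectral sequences of $P_m$ and $P_0$ are concentrated
in even degrees, and identify $\widetilde{MU}^*(P_m)$ with the ideal
$(u^{p_0})$ of $R/(f)$, which is \eqref{eone}.

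Every later page has the same shape.

\begin{lemma}\label{ltwo}
Fix $m\geq0$. There are integers $p_n$ with $0\leq2p_n-m\leq2^n$, and
numbers $\epsilon_n\in\{0,1\}$, such that the following holds for each
$N=2^n$. We have
$$E^N=E^{2N-1}=T_n[\tau^{\pm N}],\qquad T_n=u^{p_n}S_n/u^{m-p_n}fS_n,$$
where the generator of $T_n$ is represented by $u^{p_n}$ in \eqref{eone}.
For $z\in T_n$,
\begin{equation}\label{ediff}
d^{2N-1}(z\tau^{jN})=
\begin{cases}
\epsilon_n\phi_n\,z\,\tau^{(j-1)N}&\text{for $j$ even,}\\
(v_n-\epsilon_n\phi_n)\,z\,\tau^{(j-1)N}&\text{for $j$ odd.}
\end{cases}
\end{equation}
If $\epsilon_n=0$, then $p_{n+1}=p_n$. If $\epsilon_n=1$, then
$p_{n+1}=m+2^n-p_n>p_n$. For $m=0$, all $p_n$ and $\epsilon_n$ are zero.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from \eqref{eone}, and run the argument
for $m=0$ before any other $m$. Suppose that $E^N$ is as stated. Drop the
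subscript $n$, and put $q=m+N-p$. By \eqref{ephi},
$$T=u^pS/u^q\phi S,\qquad 0\leq q-p\leq N.$$
All weights in $E^N$ are divisible by $2N$, so the next possible
differential is $d=d^{2N-1}$. Write $d(u^p)=\psi u^p\tau^{-N}$ with
$\psi\in S$. Then $d$ acts on $T\tau^{jN}$ as $\psi\tau^{-N}$ for even $j$,
and as $(v-\psi)\tau^{-N}$ for odd $j$. For $n=0$ this is the formula for
$d^1$ in (a). For $n>0$ it follows from (b) and the Leibniz rule, as $2=0$
in $S$.

\vspace{2mm}
{\em The two possibilities.} If $m=0$, the generator $1$ is a permanent
cycle, and we take $\psi=0$ and $\epsilon=0$. Otherwise, restrict to $P_0$.
There $u^p$ is a permanent cycle, so $u^p\psi\in fS\subset\phi S$. Since
the prime $u$ does not divide $\phi$, we get $\psi=g\phi$ for some
$g\in S$. Now $d\circ d=0$ says that
$$u^pg\phi(v-g\phi)\in u^q\phi S.$$
Cancel $u^p\phi$. As $q-p\leq N$, \eqref{ephi} turns this into
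$$v\,g(1-g)\equiv0\pmod{u^{q-p}}.$$
The prime $u$ does not divide $v$, and divides at most one of $g$ and
$1-g$. Hence $g\equiv\epsilon\pmod{u^{q-p}}$ with $\epsilon\in\{0,1\}$,
where we choose $\epsilon=0$ if $q=p$. Since $u^{q-p}\phi$ annihilates $T$,
this proves \eqref{ediff}.

\vspace{2mm}
{\em The next page when $\epsilon=0$.} The prime $v$ does not divide
$u^{q-p}\phi$, so it acts injectively on $T$. The homology is therefore
zero for odd $j$. For even $j$ it is $T/vT$, which is $T_{n+1}$ with
$p_{n+1}=p$.

\vspace{2mm}
{\em The next page when $\epsilon=1$.} If $v-\phi$ annihilates the class of
$u^py$, then $\phi$ divides $vy$, hence $y$, and the class is a boundary.
So the homology is again zero for odd $j$. For even $j$, the cycles are the
multiples of $u^q$, and the homology is
$$\frac{u^qS}{(u^q\phi,\ u^p(v-\phi))}
=\frac{u^qS}{(u^qv,\ u^p(v-\phi))}
=\frac{u^qS_{n+1}}{u^p\phi S_{n+1}}.$$
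Since $u^p\phi=u^{m-q}f$, this is $T_{n+1}$ with $p_{n+1}=q$.

\vspace{2mm}
In the two cases, $2p_{n+1}-m$ equals $2p-m$ and $2N-(2p-m)$, respectively.
Both lie between $0$ and $2N$.
\end{proof}

\begin{lemma}\label{lconv}
We have $p_n\leq m$ for all $n$. Consequently, there is an $e\geq0$ such
that $\epsilon_n=0$ for all $n\geq e$. The conclusions of {\rm(c)} hold,
and for any such $e$, we have $a^sA_m=0$ in weight $c$ whenever
$s>\max(|c|,2^e-1)$.
\end{lemma}

\begin{proof}
By \eqref{elift}, some permanent cycle restricts to $u^m$ on $P_0$. On the
page $E^{2^n}$ it is a multiple of $u^{p_n}$, so $u^m\in(u^{p_n},f)$ in
$S_n$. When $2^n>m$, this forces $p_n\leq m$ by \eqref{ephi}. The sequence
$p_n$ never decreases, and increases whenever $\epsilon_n=1$. This proves
the first two statements.

Only finitely many non-zero differentials therefore originate in the
$\tau^0$-component. If $j$ is an odd multiple of $2^t$, the
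$\tau^j$-component of $E^{2^{t+1}}$ is zero. So the $Z^r$ stabilize in each
dimension, and (c) applies.

Consider a non-zero element $z\tau^ja^s$ of $a^sA_m/a^{s+1}A_m$, of weight
$c=2j+s$. If $j=0$, then $s=c$. If $j$ is an odd multiple of $2^t$, then
$Z^\infty=B^{2^{t+1}-1}$ in its component, so $s<2^{t+1}-1$. For $t<e$ this
gives $s<2^e-1$. For $t\geq e$, \eqref{ediff} shows that $d^{2^{t+1}-1}$
adds no boundaries to this component. Then $Z^\infty=B^{2^t-1}$ there, so
$s<2^t\leq|j|$ and $|c|\geq2|j|-s>s$. As the filtration is Hausdorff, the
last statement follows.
\end{proof}

To record the answer, define ideals of $R$ by
$$J_0=(u^{m-p_0}f),\qquad
J_{n+1}=J_n+\bigl(u^{p_n}(v_n-\epsilon_n\phi_n)\bigr),$$
$$K_0=(u^m)+\bigcup_nJ_n,\qquad
K_j=J_t+(\epsilon_tu^{p_t}\phi_t)\quad
\text{for $j$ an odd multiple of $2^t$.}$$

\begin{theorem}\label{tcalc}
The differentials for $\widetilde{M\R}^*(\R P^\infty_m)$ are exactly
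\eqref{ediff}, where
\begin{equation}\label{eclosed}
p_n=\frac{m+\dist(m,2^{n+1}\Z)}{2},
\end{equation}
and $\epsilon_n=1$ if and only if $p_{n+1}>p_n$. For
$2^n-1\leq s<2^{n+1}-1$,
\begin{equation}\label{egr}
a^sA_m/a^{s+1}A_m=\bigoplus_{j\in2^n\Z}(K_j/J_n)\,\tau^ja^s.
\end{equation}
On associated graded objects, the maps $A_m\to A_0\to u^{-1}A_0$ take the
class of $z\tau^ja^s$, $z\in K_j$, to the class of the same expression.
\end{theorem}

\begin{proof}
Let $p\leq m$ be the eventual value of $p_n$. We claim that $p=m$, and may
assume $m>0$. The element $u^p$ of \eqref{eone} is a permanent cycle, so by
(c) it comes from some $y\in A_m$. Lemma \ref{lconv}, applied to $P_0$ with
$e=0$, shows that $aA_0=0$ in weight $0$. Thus the restriction of $y$ to
$A_0$ is exactly $u^p$.

Over $\R P^{m-1}$, the bundle $m\lambda$ has a nowhere vanishing section.
Hence $\R P^{m-1}_+\to P_m$ is null, and $u^p=0$ in $M\R^*\R P^{m-1}$.
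Geometric fixed points take $M\R$ to $MO$, and $u$ to the Euler class of
$\lambda$, whose image in mod $2$ cohomology is $w_1(\lambda)$. So
$w_1^p=0$ in $H^*(\R P^{m-1};\Z/2)$, which means that $p\geq m$.

Now put $r_n=2p_n-m$. By Lemma \ref{ltwo},
$$0\leq r_n\leq2^n,\qquad r_{n+1}\in\{r_n,\ 2^{n+1}-r_n\},$$
and we have just shown that $r_n=m$ for large $n$. It follows that
$r_n\equiv\pm m\pmod{2^{n+1}}$ for every $n$. Therefore
$r_n=\dist(m,2^{n+1}\Z)$, which is \eqref{eclosed}.

It remains to read off $Z^\infty/B^s$, where $B^s=B^{2^n-1}$. If $2^n$ does
not divide $j$, its $\tau^j$-component is zero, as that of $E^{2^n}$ is.
If $2^n$ divides $j$, the second line of \eqref{ediff} shows that the
component of $B^s$ is $J_n/J_0$. The component of $Z^\infty$ is $K_j/J_0$:
for $j=0$ it is generated by $u^m$ and the boundaries, and for $j$ an odd
multiple of $2^t$ it equals that of $B^{2^{t+1}-1}$. This proves
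\eqref{egr}. The description of the maps holds on $E^1$ by \eqref{eone},
and inverting $u$ commutes with passing to associated graded objects.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{pfin}}}]
By \eqref{eclosed}, $p_n=m$ when $2^n\geq m$. In Lemma \ref{lconv} we may
thus take the least $e\geq0$ with $2^e\geq m$, which gives (ii).

For $m=0$, \eqref{egr} shows that $A_0/aA_0$ is generated over $R$ by $1$
and the elements $v_i\tau^j$ with $2^{i+1}\mid j$. The latter are
boundaries for $S^0$ by (b), so they come from $M\R_*$. Hence
$M\R^*[[u]]\to A_0$ is onto modulo $a$, and by (ii) it is onto. Now
$A_0=M\R^*(\EF/H)$, and $\EF/H$ is the circle bundle of $\eta^{\otimes2}$
over $\C P^\infty$. Its Gysin sequence shows that the kernel is $(f)$.
\end{proof}

\head{Comment}
In \cite{thc} the differentials are stated for $BP\R$. This section applies
to that case unchanged, with $BP\R$, $BP_*$ and $H\Z/2$ in place of $M\R$,
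$MU_*$ and $MO$. For $m>0$ we compute, as \cite{thc} does, an associated
graded object, and make no claim about extensions.

\head{Example}
Put $q_n=m+2^n-p_n$. For $m=100$ and $m=101$, formula \eqref{eclosed} gives
the following values, with $\epsilon_n=0$ for all $n\geq7$.
$$
\begin{array}{cc|cccccccc}
&n&0&1&2&3&4&5&6&7\\ \hline
&p_n&50&50&52&52&52&64&64&100\\
m=100&q_n&51&52&52&56&64&68&100&128\\
&\epsilon_n&0&1&0&0&1&0&1&0\\ \hline
&p_n&51&51&52&53&53&64&64&101\\
m=101&q_n&51&52&53&56&64&69&101&128\\
&\epsilon_n&0&1&1&0&1&0&1&0
\end{array}
$$

\section{Appendix: Horizontal, vertical and special differentials}

Hu and Kriz write $\sigma$ for our $\tau^{-1}$, and list the differentials
one power of $u$ at a time. To obtain such a list, filter $T_n$ by powers
of $u$. The layer at $u^i$ is $L/I_n$ for $p_n\leq i<q_n$, and $L/I_{n+1}$
for $i\geq q_n$. In the latter range, $\phi_nu^i=0$. With $N=2^n$, formula
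\eqref{ediff} then separates into three families, each periodic under
$\tau^{2N}$:
\begin{itemize}
\item {\em horizontal}, $u^i\tau^N\mapsto(v_n-\phi_n)u^i$, for $i\geq q_n$
when $\epsilon_n=0$, and for $i\geq p_n$ when $\epsilon_n=1$;
\item {\em vertical}, $u^i\tau^N\mapsto v_nu^i$, for $p_n\leq i<q_n$ when
$\epsilon_n=0$;
\item {\em special}, $u^i\mapsto\phi_nu^i\tau^{-N}$, with leading
coefficient $v_n$, for $p_n\leq i<q_n$ when $\epsilon_n=1$.
\end{itemize}

The sequences $p_n$ and $q_n$ are non-decreasing. For $i\geq p_0$, put
$$s=\min\{n\mid i<q_n\},\qquad t=\sup\{n\mid p_n\leq i\}.$$
Then $u^i$ carries a horizontal differential for $n<s$, a vertical one for
$s\leq n<t$, and both a special and a horizontal one for $n=t$. Also,
$t=\infty$ exactly when $i\geq m$. These are the two thresholds which
\cite[Theorems 11, 12]{thc} describe recursively. The recursive step there
is the reflection
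$$(m,i)\mapsto(2^{\ell+1}-m,\ i+2^\ell-m),$$
which preserves $2i-m$ and the distances $r_0,\dots,r_\ell$.

A reader comparing with the arXiv text of \cite{thc} should allow for some
misprints. Its general statements interchange the labels of the vertical
and horizontal families relative to its worked examples, and a few indices
are off by one. The table above reproduces both of those examples, except
that for $m=101$, $n=3$, the exponent $56$ is listed there in both
families, while it belongs only to the horizontal one.

\end{document}
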